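\documentclass{amsart}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\sho}{ho}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Stable}{Stable}
\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\K}{\cat{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\comod}{\text{-comod}}
\newcommand{\Gbar}{\overline{\Gamma}}
\newcommand{\Lbar}{\overline{L}}
\newcommand{\Sd}{\cat{S}_{\mathrm{dual}}}
\newcommand{\Sp}{\cat{S}_{\mathrm{perf}}}

\begin{document}

\title{Homotopy theory of comodules over an arbitrary Hopf algebroid}
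\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an amenable Hopf algebroid $(A,\Gamma)$, Hovey constructed a model
structure on complexes of comodules whose weak equivalences are the
homotopy isomorphisms. We show that a proper, combinatorial, symmetric
monoidal model structure with these weak equivalences exists for
\textbf{every} Hopf algebroid, flat or not. Its homotopy category is
generated by compact dualizable objects. The same holds when homotopy
groups are given coefficients in perfect complexes, and we classify the
homotopy theories of this kind. For flat Hopf algebroids we determine
when the weak equivalences are homology isomorphisms, and show by example
that this cannot always be arranged.
\end{abstract}

\maketitle

\section*{Introduction}

A \emph{Hopf algebroid} is a pair $(A,\Gamma)$ of commutative rings
corepresenting a functor from commutative rings to groupoids. Its
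comodules are the quasi-coherent sheaves on the associated stack. In
topology they arise as the values of homology theories. The ordinary
derived category of comodules has the defect that $A$ is often not
compact in it, and Hovey~\cite{Hov04} found the remedy. Let $L$ be the
cobar resolution of $A$. For a dualizable comodule $P$, he defined the
\emph{homotopy groups} of a complex $X$ by
\[
\pi_n^P(X)=H_{-n}\,\Gamma\comod(P,L\wedge X),
\]
and he called a chain map a \emph{homotopy isomorphism} if it induces
isomorphisms on all of them. His main theorem is that these maps are the
weak equivalences of a proper symmetric monoidal model structure on the
category $\Ch(\Gamma)$ of unbounded complexes. This structure satisfies
the monoid axiom, and its homotopy category $\Stable(\Gamma)$ is a unital
algebraic stable homotopy category in the sense of~\cite{HPS97}.

That theorem assumes that $(A,\Gamma)$ is \emph{amenable}. This requires
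$\Gamma$ to be flat and the dualizable comodules to generate
$\Gamma\comod$. Sch\"appi~\cite{Sch12} proved that these two conditions
imply the Adams condition, so amenability amounts to flatness and the
resolution property. Barthel, Heard and Valenzuela~\cite{BHV18} gave an
$\infty$-categorical construction of the stable category of a flat Hopf
algebroid as an ind-completion, which recovers Hovey's in the amenable
case~\cite[Proposition~3.2]{BH18}. Pstr\k{a}gowski~\cite{Pst23} described
it by sheaves on the dualizable comodules, for Adams Hopf algebroids. We
know of no earlier monoidal model structure for the homotopy isomorphisms
that avoids the amenability hypothesis.

The purpose of this paper is to remove the hypothesis altogether.
\emph{For every Hopf algebroid, the homotopy isomorphisms are the weak
equivalences of a proper, combinatorial, symmetric monoidal model
structure on $\Ch(\Gamma)$ satisfying the monoid axiom, and its homotopy
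category is a unital algebraic stable homotopy category generated by the
dualizable comodules} (Theorems~\ref{thm-main}, \ref{thm-monoidal}
and~\ref{thm-stable}). Not even flatness is needed, so the comodules need
not form an abelian category. The model structure is natural in
$(A,\Gamma)$, and its weak equivalences depend only on the symmetric
monoidal category $\Gamma\comod$ (Theorem~\ref{thm-invariance}). In the
amenable case it is Quillen equivalent to Hovey's. For a Hopf algebra over
a field it is equal to the injective model structure of~\cite{Hov99}, of
which a generalization was sought in~\cite[Section~5.4]{Hov04}.

The cofibrations have to change, since in general no model structure has
both Hovey's cofibrations and his weak equivalences. We build ours from
\emph{perfect complexes}, by which we mean bounded complexes of comodules
that are chain homotopy equivalent, over $A$, to bounded complexes of
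finitely generated projectives. Their terms need not be flat. This is what
makes them plentiful enough to represent every homotopy class.

When dualizable comodules are scarce it is natural, following
Thomason~\cite{TT90}, to use perfect complexes as coefficients too. We
prove the theorem for every thick subcategory of perfect complexes that
contains $A$ and is closed under tensor products and duals. We then show
that nothing else can occur. If a monoidal model structure enriched over
$\Ch(\Z)$ has $L\wedge(-)$ as a fibrant replacement functor and is
generated by dualizable objects, its weak equivalences come from exactly
one such subcategory (Theorem~\ref{thm-classification}).

One might hope to keep one more feature of the amenable case, namely that
every weak equivalence is a homology isomorphism. For flat Hopf algebroids
we give a necessary and sufficient condition for this, and show that it
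holds exactly when the stable category computes $\Ext$ between all
comodules (Theorem~\ref{thm-homology}). With perfect coefficients it holds
when $A$ is regular Noetherian, and also for some Hopf algebroids that are
not amenable. In general the hope is false, however the model structure is
chosen (Theorem~\ref{thm-interval}).

Section~\ref{sec-complexes} introduces an auxiliary category $\K$ in which
the cobar resolution becomes the unit. Over a field, $\K$ is the homotopy
category of injectives, or coderived category,
of~\cite{Kra05,BK08,Pos11}. Section~\ref{sec-perfect} identifies the
dualizable objects of $\K$ with the perfect complexes. We construct the
model structure in Section~\ref{sec-model} and study its homotopy category
in Section~\ref{sec-stable}.

\section{Complexes of comodules}\label{sec-complexes}

Throughout, $(A,\Gamma)$ is an arbitrary Hopf algebroid, and flatness is
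assumed only where we say so. We work with ungraded rings.
Sections~\ref{sec-complexes}--\ref{sec-model} apply equally to graded
ones, if coefficients are taken to be closed under internal shifts.

Differentials lower degree, and \emph{bounded above} means zero in large
degrees. We write $X[n]$ for the $n$-fold suspension and $X_{\leq n}$ for
the subcomplex of terms of degree at most $n$. The complex $S^nM$ is $M$
in degree $n$, and $D^nM$ is the contractible complex with $M$ in degrees
$n$ and $n-1$. We abbreviate $S^0A$ to $A$. The chain homotopy categories
of comodules and of $A$-modules are $K(\Gamma)$ and $K(A)$. Finally,
$\Hom^\bullet(X,Y)$ is the complex of comodule maps and
$[X,Y]=H_0\Hom^\bullet(X,Y)$.

\subsection{Basic structure}

Colimits of comodules and the tensor product $M\wedge N$ are formed in
$A$-modules. The forgetful functor has the right adjoint
$N\mapsto\Gamma\otimes N$, whose values are the \emph{extended} comodules.
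There is a natural isomorphism
\begin{equation}\label{eq-projection}
(\Gamma\otimes N)\wedge M\cong\Gamma\otimes(N\otimes M)
\end{equation}
adjoint to $\varepsilon\otimes1\otimes1$. This is
\cite[Lemma~1.1.5]{Hov04}, whose proof does not use flatness. A comodule
is dualizable if and only if it is finitely generated and projective over
$A$; the dual is then the contragredient comodule.

Call a comodule \emph{countably presented} if it is so over $A$, and a
complex countably presented if its terms are. For any coring, the
countably presented comodules are $\aleph_1$-presentable, and every
comodule is an $\aleph_1$-directed colimit of
them~\cite[Sections~2 and~3]{Pos24}. Hence $\Gamma\comod$ and
$\Ch(\Gamma)$ are locally presentable. In particular they are complete and
have internal Hom objects $F(-,-)$. By adjointness,
$F(M,\Gamma\otimes N)\cong\Gamma\otimes\Hom_A(M,N)$.

A short exact sequence of complexes of comodules is \emph{$A$-split}, or
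\emph{$A$-pure}, if it is so in each degree. The module kernel of an
$A$-pure surjection of comodules is a comodule and is the categorical
kernel, because tensoring with $\Gamma$ or $\Gamma\otimes\Gamma$ preserves
the sequence. A chain map is an \emph{$A$-equivalence} if it is an
isomorphism in $K(A)$, and a complex is \emph{$A$-contractible} if it is
zero there. A complex $E$ is \emph{pure acyclic} if $N\otimes E$ is
acyclic for every $A$-module $N$. In that case $X\otimes E$ is pure
acyclic for every complex $X$.

A \emph{relative injective} is a retract of an extended comodule. Maps
into a relative injective extend along $A$-split monomorphisms. By the
formulas above, relative injectives are closed under direct sums, under
$M\wedge(-)$ and under $F(M,-)$. The following lemma is a variant
of~\cite[Lemma~3.3.3]{Hov04}.

\begin{lemma}\label{lem-contract}
Let $E$ be $A$-contractible and let $I$ be a complex of relative
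injectives. If either of them is bounded above, then $[E,I]=0$.
\end{lemma}

\begin{proof}
Given $f\colon E\to I$, we find maps $h_n\colon E_n\to I_{n+1}$ with
$f_{n+1}=dh_{n+1}+h_nd$ by downward induction, taking $h_n=0$ for large
$n$. By the inductive hypothesis, $f_{n+1}-dh_{n+1}$ factors through
$E_{n+1}/dE_{n+2}$. The map $d\colon E_{n+1}/dE_{n+2}\to E_n$ is an
$A$-split monomorphism, so we can extend along it to get $h_n$.
\end{proof}

\subsection{The cobar resolution}

Let $\Gbar$ be the cokernel of $\eta_L\colon A\to\Gamma$. Splicing the
$A$-split sequences
\begin{equation}\label{eq-splice}
0\to\Gbar^{\wedge n}\to\Gamma\wedge\Gbar^{\wedge n}\to
\Gbar^{\wedge(n+1)}\to0\qquad(n\geq0)
\end{equation}
gives the cobar resolution $L=LA$, with
$L_{-n}=\Gamma\wedge\Gbar^{\wedge n}$. It comes with an $A$-equivalence
$\eta\colon A\to L$, whose cone we denote by $\Lbar$. For every $X$, the
complex $L\wedge X$ has extended terms. We call $X$ \emph{null} if
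$L\wedge X$ is contractible.

\begin{proposition}\label{prop-null}
Let $I$ be a complex of relative injectives.
\begin{enumerate}
\item[(a)] Null complexes are $A$-contractible. Bounded above
$A$-contractible complexes are null.
\item[(b)] The map $\eta\wedge I$ is a chain homotopy equivalence.
\item[(c)] For every $X$, the cone of $\eta\wedge X$ is null. If $X$ is
null, then $[X,I]=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The first half of (a) holds because $\eta\wedge X$ is an $A$-equivalence.
For the second, apply Lemma~\ref{lem-contract} to the identity of
$L\wedge X$.

The same lemma shows that $\Lbar\wedge I_{\leq0}$ and each
$\Lbar\wedge S^nI_n$ are contractible. A degreewise split extension with
contractible quotient is split. Hence $\Lbar\wedge I$ is the direct sum of
$\Lbar\wedge I_{\leq0}$ and the $\Lbar\wedge S^nI_n$ for $n>0$, which
proves (b).

By (a), $\Lbar$ is null, and so $\Lbar\wedge X$ is null. If $X$ is null,
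every composite $X\to I\to L\wedge I$ factors through the contractible
complex $L\wedge X$. Now (b) gives $[X,I]=0$.
\end{proof}

The null complexes form a localizing tensor ideal in $K(\Gamma)$. Let
$\K=\K(\Gamma)$ be the Verdier quotient. It is a tensor triangulated
category with coproducts, and Proposition~\ref{prop-null} gives
\begin{equation}\label{eq-maps}
\K(X,I)=[X,I],\qquad \K(X,Y)=[X,L\wedge Y].
\end{equation}
The forgetful functor induces a symmetric monoidal functor $\K\to K(A)$.
An $A$-equivalence of bounded above complexes is an isomorphism in $\K$.
An $A$-split short exact sequence gives an exact triangle in $\K$, because
it becomes degreewise split on applying $L\wedge(-)$.

\subsection{Homotopy groups}

For a dualizable object $P$ of $\K$, with dual $DP$, we set
\[
\pi_n^P(X)=\K(P,X[n])\cong\pi_n(DP\wedge X),\qquad\text{where }\pi_n=\pi_n^A.
\]
By~\eqref{eq-maps}, this agrees with Hovey's definition when $P$ is a
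dualizable comodule in degree $0$.

\begin{lemma}\label{lem-homotopy}
Let $P$ be dualizable in $\K$, and let $E$ be a bounded above complex.
\begin{enumerate}
\item[(a)] The functor $\pi_*^P$ commutes with filtered colimits in
$\Ch(\Gamma)$, and takes $A$-pure short exact sequences to long exact
sequences.
\item[(b)] If $E$ is pure acyclic, then $\pi_*(E\wedge X)=0$ for every
$X$.
\item[(c)] If $\Gamma$ is flat and $E$ is acyclic, then $\pi_*E=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq-projection}, the complex $\Hom^\bullet(A,L\wedge X)$ is the
direct sum totalization of a double complex with columns
$\Gbar^{\wedge n}\otimes X$ for $n\geq0$. It therefore commutes with
filtered colimits and is exact on $A$-pure sequences. Since $DP\wedge(-)$
preserves both, we get (a). If $X$ is bounded above, the double complex
has finite diagonals, so $\pi_*X=0$ when the columns are acyclic. This
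proves (c), since $\Gbar$ is then flat. It also proves (b) for bounded
above $X$, and the general case follows from $X=\colim X_{\leq n}$.
\end{proof}

\section{Perfect complexes}\label{sec-perfect}

In this section we show that perfect complexes are exactly the dualizable
objects of $\K$, and that there are many of them.

\subsection{Duality}

\begin{definition}
A complex of $A$-modules is \emph{strictly perfect} if it is a bounded
complex of finitely generated projectives. A complex of comodules is
\emph{perfect} if it is bounded and is isomorphic in $K(A)$ to a strictly
perfect complex.
\end{definition}

Perfect complexes are closed under shifts, cones and $\wedge$. Every
bounded $A$-contractible complex is perfect.

\begin{lemma}\label{lem-truncate}
Let $X\in\Ch(\Gamma)$ be isomorphic in $K(A)$ to a strictly perfect
complex. Then there is an $A$-equivalence $X\to X'$ with $X'$ bounded
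above. If $X$ is bounded above, there is an $A$-equivalence $P\to X$ with
$P$ perfect.
\end{lemma}

\begin{proof}
For some interval $[a,b]$ there is an $A$-linear map $h$ with $dh+hd=1$ on
$X_n$ for all $n\notin[a,b]$. For such $n$, the map $dh$ projects $X_n$
onto $Z_n=dX_{n+1}$. So $Z_n$ is the kernel of an $A$-split surjection of
comodules, and is a subcomodule. The subcomplex
$(\dotsb\to X_{n+1}\to Z_n)$ is then $A$-split. If $n>b$ it is
$A$-contractible, and we take $X'$ to be the quotient. If $n<a$ the
quotient is $A$-contractible, and we take $P$ to be the subcomplex.
\end{proof}

\begin{lemma}\label{lem-dual-modules}
Every dualizable object $X$ of $K(A)$ is isomorphic to a strictly perfect
complex.
\end{lemma}

\begin{proof}
Let $X'$ be the dual. Represent the evaluation by a chain map $e$, and the
coevaluation by a cycle $\sum x_i\otimes x_i'$, which is a finite sum. The
chain map $f(x)=\sum x_i\,e(x_i'\otimes x)$ is homotopic to the identity
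of $X$. It vanishes in all but finitely many degrees, and each $f_n$
factors through a free module.

We claim that every chain map $g$ from $X$ to an acyclic complex $E$ is
null-homotopic. Replacing $g$ by $gf$, we may assume that $g$ vanishes in
degrees below some $n$. Then $g_n$ lands in the cycles, so $g_nf_n=dh$ for
some $h\colon X_n\to E_{n+1}$. The map $gf-dh-hd$ is homotopic to $g$ and
vanishes in degrees below $n+1$. After finitely many such steps $g$
vanishes wherever $f$ does not, and then $g\simeq gf=0$.

Maps from $X$ to $Y$ in the derived category of $A$ are therefore given by
$K(A)(X,Y)=H_0(X'\otimes Y)$, which commutes with direct sums in $Y$. So
$X$ is compact in the derived category, and there is a homology
isomorphism $Q\to X$ with $Q$ strictly perfect. Its cone is acyclic and
admits no nonzero maps to acyclic complexes in $K(A)$, so it is
contractible.
\end{proof}

\begin{theorem}\label{thm-dual}
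An object of $\K$ is dualizable if and only if it is isomorphic to a
perfect complex. The dual of a perfect complex $P$ is $F(P,L)$.
\end{theorem}

\begin{proof}
Let $P$ be perfect. As $P$ is bounded, $F(P,L\wedge Y)$ is a complex of
relative injectives. By~\eqref{eq-maps}, the functor $F(P,L\wedge-)$ is
right adjoint to $(-)\wedge P$ on $\K$. By the usual
criterion~\cite[Section~III.1]{LMS86}, it suffices to show that the
canonical map
\[
\nu\colon F(P,L)\wedge P\to F(P,L\wedge P)
\]
is a chain homotopy equivalence. Filter $L$ by the subcomplexes
$L_{\leq-n}$. The induced filtration on the cone of $\nu$ is finite and
split in each degree. Its quotients are shifts of the cones of the
analogous maps with $L$ replaced by an extended comodule
$\Gamma\otimes N$. A map into an extended comodule is determined by its
composite with $\varepsilon\otimes1$. Using this
and~\eqref{eq-projection}, we identify each of those maps with the result
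of applying $\Gamma\otimes(-)$ to
\[
\Hom_A(P,N)\otimes P\to\Hom_A(P,N\otimes P).
\]
This is an isomorphism in $K(A)$, since we may replace $P$ there by a
strictly perfect complex. So the filtration quotients are contractible.
The cone of $\nu$ is then their product, and is contractible too.

Conversely, let $X$ be dualizable in $\K$. It is then dualizable in
$K(A)$. Lemmas~\ref{lem-dual-modules} and~\ref{lem-truncate} give
$A$-equivalences $X\to X'\leftarrow P$ with $X'$ bounded above and $P$
perfect. The second is an isomorphism in $\K$. Let $E$ be the cone of the
first. By Lemma~\ref{lem-homotopy}(a) for $X$ and $P$, the functor
$\K(E,-)$ commutes with filtered colimits. Hence
\[
\K(E,E)=\colim_n\,[E,L\wedge E_{\leq n}],
\]
which is zero by Lemma~\ref{lem-contract}. Thus $X\cong P$ in $\K$.
\end{proof}

\subsection{Countable presentation and fractions}

The next lemma uses the countable chain argument familiar from the theory
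of accessible categories; compare~\cite{Pos24}.

\begin{lemma}\label{lem-countable}
For every perfect complex $X$ there is an $A$-equivalence $X'\to X$ with
$X'$ perfect and countably presented.
\end{lemma}

\begin{proof}
Choose a strictly perfect $Q$, inverse homotopy equivalences
$f\colon Q\to X$ and $g\colon X\to Q$ over $A$, and $h$ with
$1-fg=dh+hd$. Write the graded module $X$ as an $\aleph_1$-directed
colimit of countably presented graded modules $N_i$, concentrated in the
same degrees as $X$. A map from a countably presented module to
$\Gamma^{\otimes r}\otimes X$ lifts to some
$\Gamma^{\otimes r}\otimes N_i$, and any two lifts agree at a later index.

We choose inductively indices $i_0\leq i_1\leq\dotsb$, a lift
$Q\to N_{i_0}$ of $f$, and lifts
\[
d,h\colon N_{i_n}\to N_{i_{n+1}},\qquad
\psi\colon N_{i_n}\to\Gamma\otimes N_{i_{n+1}}
\]
of $d$, $h$ and the coaction. The identities we want are the
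compatibility of consecutive lifts, the counit and coassociativity laws,
and
\[
d^2=0,\qquad\psi d=(1\otimes d)\psi,\qquad df=fd,\qquad 1-fg=dh+hd.
\]
At each step only finitely many instances of these involve the lifts
already chosen. Each holds after mapping to some
$\Gamma^{\otimes r}\otimes X$, so we can take the next index large enough
that it holds there.

Then $X'=\colim N_{i_n}$ is a bounded, countably presented complex of
comodules mapping to $X$. The lift of $f$ and the restriction of $g$ are
inverse homotopy equivalences between $Q$ and $X'$. The result follows.
\end{proof}

Here is the property of perfect complexes on which the model structure
rests. Dualizable comodules do not have it in general.

\begin{proposition}\label{prop-fractions}
Let $P$ be perfect and let $X$ be any complex.
\begin{enumerate}
\item[(a)] Every map $P\to X$ in $\K$ has the form $fs^{-1}$, where
$f\colon C\to X$ is a chain map, $s\colon C\to P$ is an $A$-equivalence,
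and $C$ is perfect and countably presented.
\item[(b)] If a chain map $f\colon P\to X$ is zero in $\K$, then $fs$ is
null-homotopic for some $s\colon C\to P$ as in \textup{(a)}.
\end{enumerate}
\end{proposition}

\begin{proof}
By Theorem~\ref{thm-dual} and Lemma~\ref{lem-homotopy}(a), we may replace
$X$ by some $X_{\leq n}$. Consider the exact triangle
\[
\Lbar\wedge X[-1]\to X\to L\wedge X\to\Lbar\wedge X
\]
in $K(\Gamma)$. Its outer terms are bounded above and $A$-contractible.
In (a) we are given a chain map $P\to L\wedge X$, and we let $C_0$ be the
fiber of $P\to\Lbar\wedge X$. In (b) the map $f$ lifts up to homotopy to
$\Lbar\wedge X[-1]$, and we let $C_0$ be the fiber of a lift. In both
cases $C_0$ is bounded above, and $C_0\to P$ is an $A$-equivalence with
the required property. Now apply Lemmas~\ref{lem-truncate}
and~\ref{lem-countable} to $C_0$.
\end{proof}

In particular, the cone of a map in $\K$ between perfect complexes is
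isomorphic to a perfect complex. Idempotents split in $\K$ because it has
coproducts. So the dualizable objects form a thick subcategory of $\K$, on
which duality is exact.

\subsection{Rectification}

We now compare our perfect complexes with the usual ones. The following
result is analogous to Block's homotopy transfer theorem for cohesive
modules~\cite{Blo10}.

\begin{proposition}\label{prop-rectify}
Let $X$ be a bounded complex of comodules, and let $q\colon Q\to X$ be a
chain map over $A$ with $Q$ strictly perfect. Suppose either that the cone
of $q$ is pure acyclic, or that it is acyclic and $\Gamma$ is flat. Then
there is a map $P\to X$ in $\Ch(\Gamma)$, with $P$ perfect, that is
isomorphic in $K(A)$ to $q$.
\end{proposition}

\begin{proof}
Call a complex of $A$-modules \emph{good} if it is pure acyclic, in the
first case, or acyclic, in the second. Good complexes are closed under
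shifts, cones and $\Gamma\otimes(-)$. Choose $m$ such that the cone $E^0$
of $q$ vanishes in degrees above $m$. Starting from $X^0=X$ and $q_0=q$,
we construct complexes of comodules $X^n$ and exact triangles
\[
Q\xrightarrow{q_n}X^n\xrightarrow{e_n}E^n
\]
in $K(A)$, with $E^n$ good and zero in degrees above $m-n$.

Let $p_n\colon X^{n+1}\to X^n$ be the fiber of the comodule map
$X^n\to\Gamma\otimes E^n$ adjoint to $e_n$. Let $T$ be the fiber of
$\varepsilon\otimes1\colon\Gamma\otimes E^n\to E^n$. The octahedral axiom
gives an exact triangle
\[
X^{n+1}\xrightarrow{r_n}Q\to T
\]
in $K(A)$ with $q_nr_n=p_n$. As $T$ is acyclic and $Q$ is strictly
perfect, the map $Q\to T$ is zero. So $r_n$ has a section $q_{n+1}$, with
cone $E^{n+1}=T[-1]$. This is good and vanishes in degrees above $m-n-1$,
as required.

The map $p_n$ is a degreewise split surjection, and it is an isomorphism
in degrees at least $m-n$. So the limit $C$ of the $X^n$ is attained in
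each degree, and is bounded above. For any complex $Y$ of $A$-modules, the
relations $q_nr_n=p_n$ and $r_nq_{n+1}=1$ show that the tower
$K(A)(Y,X^n)$ is pro-isomorphic to the constant tower $K(A)(Y,Q)$. By the
Milnor sequence, the composite $C\to X^1\to Q$ is an isomorphism in
$K(A)$. It identifies $C\to X$ with $q$. Finally, apply
Lemma~\ref{lem-truncate} to $C$.
\end{proof}

When $\Gamma$ is flat, we write $\cat{D}(\Gamma)$ for the ordinary derived
category of the Grothendieck category $\Gamma\comod$. Null complexes are
acyclic, so there is a functor $\K\to\cat{D}(\Gamma)$.

\begin{corollary}\label{cor-flat}
Suppose $\Gamma$ is flat, and let $P$ be perfect.
\begin{enumerate}
\item[(a)] Every homology isomorphism of bounded above complexes induces
an isomorphism on $\pi_*^P$.
\item[(b)] If $X$ is bounded above, then
$\K(P,X)\cong\cat{D}(\Gamma)(P,X)$.
\item[(c)] The dualizable objects of $\K$ form a category equivalent to
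the full subcategory of $\cat{D}(\Gamma)$ on the complexes whose
underlying complex is compact in the derived category of $A$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $DP$ to be perfect. If $E$ is bounded above and acyclic, so is
$DP\wedge E$. Thus (a) follows from Lemma~\ref{lem-homotopy}(c). For (b),
choose a bounded above injective resolution $X\to I$. Injectives are
relative injectives, so
$\K(P,X)\cong\K(P,I)=[P,I]=\cat{D}(\Gamma)(P,X)$. Part (c) follows from
(b), Theorem~\ref{thm-dual} and Proposition~\ref{prop-rectify}.
\end{proof}

\section{The homotopy model structure}\label{sec-model}

We can now construct the model structure. No localization is needed, as
the generating cofibrations and trivial cofibrations can both be written
down.

\subsection{Construction and basic properties}

\begin{definition}
A \emph{coefficient system} is a thick subcategory $\cat{S}$ of $\K$ that
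consists of dualizable objects, contains $A$, and is closed under $\wedge$
and duals. A chain map is an \emph{$\cat{S}$-homotopy isomorphism} if it
induces an isomorphism on $\pi_*^P$ for all $P\in\cat{S}$.
\end{definition}

There are two main examples. The thick subcategory generated by the
dualizable comodules is a coefficient system $\Sd$, and the
$\Sd$-homotopy isomorphisms are precisely Hovey's homotopy isomorphisms.
The largest coefficient system is the category $\Sp$ of all dualizable
objects.

Fix a coefficient system $\cat{S}$. Let $\cat{P}$ be the essentially small
category of countably presented perfect complexes that lie in $\cat{S}$.
Every object of $\cat{S}$ is isomorphic in $\K$ to one in $\cat{P}$. The
category $\cat{P}$ is closed under shifts, cones and $\wedge$, and it
contains $D^nM$ for every countably presented comodule $M$. If two terms
of an $A$-split short exact sequence of bounded, countably presented
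complexes are in $\cat{P}$, so is the third.

Let $\cat{I}$ be a set of representatives for the $A$-split monomorphisms
between objects of $\cat{P}$. Let $\cat{J}\subseteq\cat{I}$ consist of
those that are $A$-equivalences. The cokernel of a map in $\cat{J}$ is
null, by Proposition~\ref{prop-null}(a).

\begin{lemma}\label{lem-J}
Suppose $p\colon X\to Y$ has the right lifting property with respect to
$\cat{J}$, and let $P\in\cat{P}$.
\begin{enumerate}
\item[(a)] The map $\Hom^\bullet(P,p)$ is surjective, and $p$ is an
$A$-pure surjection.
\item[(b)] If $Z=\ker p$, then $[P,Z]\to\K(P,Z)$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
The maps $0\to P\wedge D^nA$ are in $\cat{J}$, which gives the first
claim. So are the maps $0\to D^nM$ for countably presented comodules $M$.
Hence every comodule map $M\to Y_n$ lifts to $X_n$. Any map from a
finitely presented $A$-module to $Y_n$ factors through such an $M$, so it
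lifts too. This says that $p$ is an $A$-pure surjection.

For (b), note that $Z\to0$ also has the lifting property. Suppose
$f\colon P\to Z$ is zero in $\K$. By Proposition~\ref{prop-fractions}(b),
$f$ extends over the cone $E$ of an $A$-equivalence $s\colon C\to P$ in
$\cat{P}$. As $E$ is $A$-contractible, the inclusion $E\to E\wedge D^1A$
is in $\cat{J}$. So $f$ extends over the contractible complex
$E\wedge D^1A$, and is null-homotopic.
\end{proof}

\begin{theorem}\label{thm-main}
Let $(A,\Gamma)$ be any Hopf algebroid and $\cat{S}$ any coefficient
system. There is a combinatorial model structure on $\Ch(\Gamma)$ whose
weak equivalences are the $\cat{S}$-homotopy isomorphisms, with generating
cofibrations $\cat{I}$ and generating trivial cofibrations $\cat{J}$.
Every complex of relative injectives is fibrant. In particular,
$\eta\wedge X\colon X\to L\wedge X$ is always a weak equivalence with
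fibrant target.
\end{theorem}

We call this the \emph{$\cat{S}$-homotopy model structure}.

\begin{proof}
We use the recognition theorem~\cite[Theorem~2.1.19]{Hov99}. The category
is locally presentable, and the weak equivalences are closed under
retracts and have the two out of three property. Since
$\cat{J}\subseteq\cat{I}$, three things remain to be checked.

First, relative $\cat{J}$-cell complexes are weak equivalences. Indeed, a
pushout of a map in $\cat{J}$ is an $A$-split monomorphism with null
cokernel, so it is a weak equivalence. Weak equivalences are closed under
transfinite composition by Lemma~\ref{lem-homotopy}(a).

Second, a map $p\colon X\to Y$ with the right lifting property with
respect to $\cat{I}$ is a weak equivalence. For $C\in\cat{P}$ the maps
$C\wedge S^{n-1}A\to C\wedge D^nA$ are in $\cat{I}$. So
$\Hom^\bullet(C,p)$ is a trivial fibration in $\Ch(\Z)$, and $[C,p]$ is
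bijective. Let $P\in\cat{P}$. By Proposition~\ref{prop-fractions}(a),
$\K(P,p)$ is surjective. Suppose that $fs^{-1}$ is in its kernel. By
Proposition~\ref{prop-fractions}(b), $pfs'$ is null-homotopic for some
$A$-equivalence $s'$ in $\cat{P}$. Then $fs'$ is null-homotopic, so
$fs^{-1}=0$. Thus $\K(P,p)$ is bijective for all $P\in\cat{P}$.

Third, a weak equivalence $p\colon X\to Y$ with the right lifting property
with respect to $\cat{J}$ has it with respect to $\cat{I}$. Let
$Z=\ker p$. By Lemmas~\ref{lem-J}(a) and~\ref{lem-homotopy}(a), we have
$\pi_*^P(Z)=0$ for all $P\in\cat{P}$. By Lemma~\ref{lem-J}(b), each
$\Hom^\bullet(P,Z)$ is then acyclic. Now let $i\colon U\to V$ be in
$\cat{I}$, and let $u\colon U\to X$ and $v\colon V\to Y$ satisfy $pu=vi$.
The map $\Hom^\bullet(V,p)$ is surjective with acyclic kernel, so $v$
lifts to a chain map $w\colon V\to X$. The difference $u-wi$ is a chain
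map $U\to Z$. It is null-homotopic, so it extends over $U\wedge D^1A$. The
map $i\wedge D^1A$ is in $\cat{J}$, so it extends further over
$V\wedge D^1A$. Restricting gives $w'\colon V\to Z$ with $w'i=u-wi$, and
$w+w'$ is the desired lift.

This establishes the model structure. Finally, let $I$ be a complex of
relative injectives and let $j\colon U\to V$ be in $\cat{J}$. Then
$\Hom^\bullet(j,I)$ is surjective. Its kernel $\Hom^\bullet(V/U,I)$ is
acyclic by Proposition~\ref{prop-null}(c). So every chain map $U\to I$
extends over $V$, and $I$ is fibrant. The map $\eta\wedge X$ is a weak
equivalence because it is an isomorphism in $\K$.
\end{proof}

The next theorem extends~\cite[Theorem~5.1.5]{Hov04}. By the work of
Schwede and Shipley~\cite{SS00}, it yields model structures on
differential graded comodule algebras and on their modules.

\begin{theorem}\label{thm-monoidal}
The $\cat{S}$-homotopy model structure is proper and symmetric monoidal,
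and it satisfies the monoid axiom. For every cofibrant $C$, the functor
$C\wedge(-)$ preserves weak equivalences.
\end{theorem}

\begin{proof}
Cofibrations are $A$-pure monomorphisms, since these are closed under
pushouts, transfinite compositions and retracts. Fibrations are $A$-pure
surjections by Lemma~\ref{lem-J}. Pushing out a cofibration does not
change its cokernel, and pulling back a fibration does not change its
kernel. So properness follows from Lemma~\ref{lem-homotopy}(a) and the
five lemma.

Let $i\colon U\to V$ and $i'\colon U'\to V'$ be in $\cat{I}$. Their
pushout product is an $A$-split monomorphism of bounded, countably
presented complexes. Its target $V\wedge V'$ and its cokernel
$(V/U)\wedge(V'/U')$ are in $\cat{P}$, and hence so is its source. Thus it
is in $\cat{I}$. If $i$ or $i'$ is in $\cat{J}$, the cokernel is
$A$-contractible and the pushout product is in $\cat{J}$. The unit $A$ is
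cofibrant, so the model structure is symmetric
monoidal~\cite[Corollary~4.2.5]{Hov99}.

It suffices to check the monoid axiom on
$\cat{J}$~\cite[Lemma~3.5]{SS00}. For $j\in\cat{J}$ and any $X$, every
pushout of $j\wedge X$ is an $A$-split monomorphism with null cokernel.
These maps and their transfinite compositions are weak equivalences.

For $P,P'\in\cat{P}$ we have
$\pi_*^{P'}(P\wedge X)\cong\pi_*^{P'\wedge DP}(X)$, so $P\wedge(-)$
preserves weak equivalences. A cofibrant $C$ is a retract of a complex
built from $0$ by a transfinite composition of $A$-split monomorphisms
with cokernels in $\cat{P}$. The last claim follows by induction, using
Lemma~\ref{lem-homotopy}(a).
\end{proof}

\subsection{Naturality}

A map $\Phi\colon(A,\Gamma)\to(B,\Sigma)$ of Hopf algebroids induces a
symmetric monoidal functor $\Phi_*=B\otimes_A(-)$ on comodules. It
preserves colimits, so it has a right adjoint.

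\begin{proposition}\label{prop-natural}
The functor $\Phi_*$ induces a functor $\K(\Gamma)\to\K(\Sigma)$. If this
carries a coefficient system $\cat{S}$ into a coefficient system
$\cat{S}'$, then $\Phi_*$ is a left Quillen functor for the corresponding
model structures. In particular, this is so if both systems are $\Sd$ or
both are $\Sp$.
\end{proposition}

\begin{proof}
The complex $\Phi_*\Lbar$ is bounded above and $B$-contractible, hence
null. So $LB\wedge\Phi_*X$ is chain homotopy equivalent to
$LB\wedge\Phi_*(LA\wedge X)$, and $\Phi_*$ preserves null complexes. It
also preserves dualizable comodules, perfect complexes, countable
presentation, and monomorphisms or chain homotopy equivalences that are
split or defined over the base ring. So it preserves the generating
cofibrations and the generating trivial cofibrations.
\end{proof}

Invariance under weak equivalences of Adams Hopf algebroids is
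\cite[Theorem~5.3.6]{Hov04}. The following theorem needs no flatness, and
the equivalence need not come from a map of Hopf algebroids.

\begin{theorem}\label{thm-invariance}
Let $(A,\Gamma)$ and $(B,\Sigma)$ be arbitrary Hopf algebroids. Every
symmetric monoidal equivalence $G\colon\Sigma\comod\to\Gamma\comod$
preserves and reflects both $\Sd$-homotopy isomorphisms and $\Sp$-homotopy
isomorphisms. In particular, if $\Phi_*$ is an equivalence of categories,
then it is a Quillen equivalence for either choice of coefficients.
\end{theorem}

\begin{proof}
Let $i$ be a map of $\Gamma$-comodules such that $i\wedge T$ is a
categorical monomorphism for every comodule $T$. Taking
$T=\Gamma\otimes N$ and applying $\Gamma\comod(A,-)$, we see that
$i\otimes N$ is injective for every $A$-module $N$. So $i$ is $A$-pure. It
follows that $G$ takes the sequences~\eqref{eq-splice} for $\Sigma$ to
$A$-pure short exact sequences. Thus, if $L'=G(LB)$, the cone of
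$A\to L'$ is bounded above and pure acyclic.

For $Y\in\Ch(\Sigma)$, consider the maps
\[
\Hom^\bullet(A,L\wedge GY)\to\Hom^\bullet(A,L\wedge L'\wedge GY)
\leftarrow\Hom^\bullet(A,L'\wedge GY).
\]
The first is a homology isomorphism by Lemma~\ref{lem-homotopy}(b). So is
the second, by the same argument for $G^{-1}$. We obtain a natural
isomorphism
\begin{equation}\label{eq-invariance}
\pi_*(GY)\cong\pi_*(Y).
\end{equation}
A map $f$ is an $\cat{S}$-homotopy isomorphism if and only if
$\pi_*(P\wedge f)$ is an isomorphism for all $P\in\cat{S}$. As $G$ and
$G^{-1}$ preserve dualizable comodules, this settles the case of $\Sd$.

For $\Sp$ we use the pure derived category $\cat{D}_{\mathrm{pure}}(A)$,
which is the quotient of $K(A)$ by the pure acyclic complexes. It is the
homotopy category of the model structure of~\cite{CH02} built on the
finitely presented modules. Its cofibrant complexes include $A$ and are
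closed under tensor products, and maps out of them are chain homotopy
classes. So cofibrant replacement embeds $\cat{D}_{\mathrm{pure}}(A)$ as a
full symmetric monoidal subcategory of $K(A)$. By
Lemma~\ref{lem-dual-modules}, each dualizable object of
$\cat{D}_{\mathrm{pure}}(A)$ receives a chain map with pure acyclic cone
from a strictly perfect complex.

If $Y$ is null, then \eqref{eq-invariance} gives $\pi_*(GY\wedge T)=0$ for
every comodule $T$. Taking $T=\Gamma\otimes N$ shows that $GY$ is pure
acyclic. So $G$ induces a symmetric monoidal functor
$\K(\Sigma)\to\cat{D}_{\mathrm{pure}}(A)$. Now let $P'$ be a perfect
complex of $\Sigma$-comodules. Then $GP'$ is dualizable in
$\cat{D}_{\mathrm{pure}}(A)$. By Proposition~\ref{prop-rectify}, there is
a perfect complex $P$ and a map $P\to GP'$ with pure acyclic cone.
Lemma~\ref{lem-homotopy}(b) and~\eqref{eq-invariance} give
\[
\pi_*(P\wedge GY)\cong\pi_*(GP'\wedge GY)\cong\pi_*(P'\wedge Y),
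\]
naturally in $Y$. Hence $G$ reflects $\Sp$-homotopy isomorphisms. So does
$G^{-1}$, which means that $G$ preserves them. The last assertion now
follows from Proposition~\ref{prop-natural}.
\end{proof}

\subsection{Comparison with earlier model structures}

\begin{theorem}\label{thm-comparison}
Suppose that $(A,\Gamma)$ is amenable.
\begin{enumerate}
\item[(a)] We have $\Sd=\Sp$, and the identity is a left Quillen
equivalence from the homotopy model structure of~\cite{Hov04} to the
$\Sd$-homotopy model structure.
\item[(b)] If $\Gamma$ is a Hopf algebra over a field $A$, the
$\Sd$-homotopy model structure is equal to the injective model structure
of~\cite[Section~2.5]{Hov99}.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Y$ be perfect, and isomorphic in $K(A)$ to a strictly perfect complex
in degrees at most $b$. Suppose the lowest nonzero homology of $Y$ is in
degree $n<b$. It is finitely generated, so
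by~\cite[Proposition~1.4.1]{Hov04} there is a dualizable comodule $M$ and
a map $S^nM\to Y$ that is surjective on $H_n$. Its cone satisfies our
assumptions with the same $b$, and has no homology in degrees at most $n$.
After finitely many steps the homology is concentrated in degree $b$, and
it is then finitely generated and projective. By Corollary~\ref{cor-flat},
the resulting complex is isomorphic in $\K$ to a shift of a dualizable
comodule. So $Y\in\Sd$.

Hovey's generating cofibrations are the maps $S^{n-1}M\to D^nM$ with $M$
dualizable, and these are in $\cat{I}$. The two model structures have the
same weak equivalences by~\cite[Theorem~5.1.4]{Hov04}. This proves (a).

In (b) the weak equivalences agree by the proof
of~\cite[Theorem~5.4.1]{Hov04}, and the injective cofibrations are the
monomorphisms. Our cofibrations are monomorphisms. Conversely, every
complex is the union of its finite-dimensional subcomplexes. So every
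monomorphism is a transfinite composition of pushouts of monomorphisms
between finite-dimensional complexes, and those are in $\cat{I}$.
\end{proof}

\section{The stable category}\label{sec-stable}

We write $\Stable_{\cat{S}}(\Gamma)$ for the homotopy category of the
$\cat{S}$-homotopy model structure. Thus $\Stable(\Gamma)$ is the case
$\cat{S}=\Sd$. We describe these categories, show that there are no others
of the same kind, and then turn to their relation with homology.

\subsection{Generators and classification}

\begin{definition}
A model structure on $\Ch(\Gamma)$ is \emph{linear} if it is symmetric
monoidal under $\wedge$ and the functor $A\otimes_\Z(-)$ is left Quillen
from the projective model structure on $\Ch(\Z)$. It is \emph{of cobar
type} if, in addition, each $\eta\wedge X$ is a weak equivalence with
fibrant target.
\end{definition}

In a linear model structure the complexes $S^nA$ are cofibrant and
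invertible, and the usual chain cylinder on a cofibrant complex is a
cylinder object. So the homotopy category is triangulated, with the
mapping cone sequences of maps between cofibrant complexes as its
triangles. Coproducts in it are direct sums of cofibrant complexes. We say
that a linear model structure is \emph{rigid} if its homotopy category is
generated, as a localizing subcategory, by dualizable objects.

The $\cat{S}$-homotopy model structures are of cobar type by
Theorems~\ref{thm-main} and~\ref{thm-monoidal}. Hovey's model structure is
rigid and of cobar type~\cite[Corollary~5.2.4 and Theorem~6.2]{Hov04}.

\begin{lemma}\label{lem-embed}
Let $\cat{M}$ be a model structure of cobar type. For cofibrant $C$ there
is a natural isomorphism $\sho\cat{M}(C,X)\cong\K(C,X)$. Cofibrant
replacement induces a fully faithful, exact, symmetric monoidal functor
$\sho\cat{M}\to\K$ that preserves coproducts.
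\end{lemma}

\begin{proof}
Both groups are $[C,L\wedge X]$. By the Yoneda lemma, a weak equivalence
of cofibrant complexes is then an isomorphism in $\K$. So the functor is
defined, and the first statement shows that it is fully faithful. Tensor
products, mapping cones and direct sums of cofibrant complexes are
cofibrant, and they compute the corresponding operations in both
categories.
\end{proof}

\begin{theorem}\label{thm-stable}
For every Hopf algebroid and every coefficient system,
$\Stable_{\cat{S}}(\Gamma)$ is a unital algebraic stable homotopy
category. It is equivalent to the localizing subcategory of $\K$ generated
by $\cat{S}$, and its compact objects form the category $\cat{S}$. For
$P\in\cat{P}$ we have
\[
\Stable_{\cat{S}}(\Gamma)(P,X[n])\cong\pi_n^P(X).
\]
In particular, $\Stable_{\cat{S}}(\Gamma)(A,S^nM)$ is the $n$th cohomology
group of the cobar complex of the comodule $M$. This group is
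$\Ext_\Gamma^n(A,M)$ when $\Gamma$ is flat.
\end{theorem}

\begin{proof}
Objects of $\cat{P}$ are cofibrant, so the formula follows from
Lemma~\ref{lem-embed}. It shows that $\cat{P}$ detects isomorphisms, and,
with Lemma~\ref{lem-homotopy}(a), that the objects of $\cat{P}$ are
compact. They are dualizable, because their duals in $\K$ can be taken in
$\cat{P}$. The unit is among them. The homotopy category of a stable
symmetric monoidal model category with such generators is a unital
algebraic stable homotopy category; see~\cite[Chapter~7]{Hov99}
and~\cite[Section~2.3]{HPS97}. It is generated by $\cat{P}$ as a
localizing subcategory, and its compact objects are the thick closure of
$\cat{P}$. Lemma~\ref{lem-embed} now gives the description inside $\K$.
The statement about $\Ext$ is a case of Corollary~\ref{cor-flat}(b).
\end{proof}

For $\cat{S}=\Sd$, the dualizable comodules therefore form a set of
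compact generators. For flat $\Gamma$ and $\cat{S}=\Sp$,
Corollary~\ref{cor-flat}(c) identifies the compact objects with the
perfect complexes in the usual sense.

\begin{theorem}\label{thm-classification}
Let $(A,\Gamma)$ be any Hopf algebroid. The weak equivalences of a rigid
model structure of cobar type on $\Ch(\Gamma)$ are the $\cat{S}$-homotopy
isomorphisms for a unique coefficient system $\cat{S}$, and every
coefficient system occurs. In particular, the $\Sp$-homotopy isomorphisms
are the smallest possible class of weak equivalences.
\end{theorem}

\begin{proof}
Every coefficient system occurs by Theorem~\ref{thm-stable}. Let $\cat{M}$
be rigid and of cobar type. The functor of Lemma~\ref{lem-embed} takes the
dualizable objects of $\sho\cat{M}$ to a class of dualizable objects of
$\K$ that contains $A$ and is closed under shifts, $\wedge$ and duals. The
thick subcategory $\cat{S}$ generated by this class is a coefficient
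system. By rigidity, $f$ is a weak equivalence if and only if
$\sho\cat{M}(C,f)$ is bijective for every cofibrant dualizable $C$. By
Lemma~\ref{lem-embed}, this says that $f$ is an $\cat{S}$-homotopy
isomorphism.

Suppose $\cat{S}'$ gives the same weak equivalences as $\cat{S}$, and let
$P\in\cat{S}'$. Let $C\to P$ be a cofibrant replacement in the
$\cat{S}$-homotopy model structure. Then $\K(P,C)\to\K(P,P)$ is bijective,
so $P$ is a retract of $C$ in $\K$. Thus $P$ is a compact object of the
localizing subcategory generated by $\cat{S}$, and $P\in\cat{S}$. By
symmetry, $\cat{S}=\cat{S}'$.
\end{proof}

\subsection{Homology and Ext}

Suppose now that $\Gamma$ is flat. Let $N\to I$ be an injective resolution
of a comodule. By Corollary~\ref{cor-flat}(a) it is a weak equivalence,
and $I$ is fibrant. If $C\to S^0M$ is a cofibrant replacement, we get a
natural map
\begin{equation}\label{eq-ext}
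\Ext_\Gamma^n(M,N)=[S^0M,I[n]]\to[C,I[n]]
=\Stable_{\cat{S}}(\Gamma)(S^0M,S^nN).
\end{equation}

We will use a standard fact about compactly generated triangulated
categories~\cite{Kra00}. If $H$ is a homological functor that preserves
coproducts, then each element of $H(X)$ is in the image of $H(P)$ for some
map $P\to X$ with $P$ compact.

\begin{theorem}\label{thm-homology}
Let $(A,\Gamma)$ be flat and let $\cat{S}$ be a coefficient system. The
following are equivalent.
\begin{enumerate}
\item[(a)] Every $\cat{S}$-homotopy isomorphism is a homology isomorphism.
\item[(b)] The map~\eqref{eq-ext} is bijective for all comodules $M$ and
$N$ and all $n\in\Z$.
\item[(c)] For every comodule $M$ and every $x\in M$, there is a chain map
$P\to S^0M$ with $P\in\cat{P}$ such that $x$ is in the image of $H_0P$.
\end{enumerate}
\end{theorem}

\begin{proof}
If (a) holds, then $C\to S^0M$ is a homology isomorphism. As $I$ is a
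bounded above complex of injectives, (b) follows.

Suppose (b) holds. For injective $N$, the map~\eqref{eq-ext} is obtained
by applying $\Gamma\comod(-,N)$ to $H_nC\to H_nS^0M$. So $C\to S^0M$ is a
homology isomorphism, and $x$ comes from $H_0C$. Homology is a
coproduct-preserving homological functor on $\K$, and $C$ lies in the
localizing subcategory generated by $\cat{S}$. Hence $x$ is in the image
of $H_0P$ for a map $P\to C\to S^0M$ in $\K$ with $P\in\cat{P}$.
Proposition~\ref{prop-fractions}(a) replaces this by a chain map, proving
(c).

Suppose (c) holds, and let $X$ be the cone of an $\cat{S}$-homotopy
isomorphism. Applying (c) to the comodule of $n$-cycles of $X$, we see
that every class in $H_nX$ is in the image of a chain map $P\to X$ with
$P\in\cat{P}$. This map is zero in $\K$, and so it is zero on homology.
Thus $X$ is acyclic, which proves (a).
\end{proof}

For an amenable Hopf algebroid, (c) holds with $P$ a dualizable comodule.
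Perfect coefficients reach further.

\begin{corollary}\label{cor-homology}
Let $(A,\Gamma)$ be flat. The conditions of Theorem~\ref{thm-homology}
hold for $\Sp$ if $A$ is a regular Noetherian ring, or if
$\cat{D}(\Gamma)$ is compactly generated.
\end{corollary}

\begin{proof}
We check (c). Suppose $A$ is regular Noetherian. Choose a finitely
generated submodule $N\subseteq M$ with $\psi(x)\in\Gamma\otimes N$. Then
$M'=\psi^{-1}(\Gamma\otimes N)$ is a subcomodule with
$x\in M'\subseteq N$. It is finitely generated, so it has a strictly
perfect resolution over $A$. Now apply Proposition~\ref{prop-rectify} and
Lemma~\ref{lem-countable} to $S^0M'$.

If $\cat{D}(\Gamma)$ is compactly generated, then $x$ is in the image of
$H_0P$ for some map $P\to S^0M$ in $\cat{D}(\Gamma)$ with $P$ compact. The
forgetful functor to the derived category of $A$ preserves compact
objects, because its right adjoint $\Gamma\otimes(-)$ preserves
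coproducts. By Corollary~\ref{cor-flat}, we may take $P$ to be perfect and
the map to lie in $\K$. Now apply Proposition~\ref{prop-fractions}(a).
\end{proof}

For example, take a $\mathbb{G}_m$-gerbe with non-torsion class over an
affine scheme, such as Mumford's example discussed in~\cite{Toe12}. It is
a quasi-compact algebraic stack with affine diagonal, so it is presented
by a flat Hopf algebroid. The determinant of a vector bundle of weight one
and positive rank would make the class torsion, so this Hopf algebroid is
not amenable. The derived category of complexes with quasi-coherent
cohomology is nonetheless compactly generated~\cite{Toe12,HR17}, and it is
then equivalent to $\cat{D}(\Gamma)$ by~\cite[Theorem~1.2]{HNR19}. So
Corollary~\ref{cor-homology} applies.

We have not been able to decide whether such examples exist with Hovey's
original coefficients.

\begin{question}
If the conditions of Theorem~\ref{thm-homology} hold for $\Sd$, must
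$(A,\Gamma)$ be amenable?
\end{question}

\subsection{The unit interval}

We end by showing that two features of the amenable case cannot be kept in
general. The example combines the well-known descent of sheaves along a
profinite cover with the scarcity of compact objects among sheaves on a
manifold, which was discovered by Neeman~\cite{Nee01}.

Let $k$ be a field, let $T=[0,1]$, and let $q\colon W\to T$ be a
continuous surjection from the Cantor set. Let $A$ and $\Gamma$ be the
rings of locally constant $k$-valued functions on $W$ and on
$W\times_TW$. The equivalence relation $W\times_TW$ makes $(A,\Gamma)$ a
Hopf algebroid. The ring $A$ is von Neumann regular, so every $A$-module
is flat, and in particular $\Gamma$ is.

An $A$-module is the same as a sheaf of $k$-vector spaces on $W$. The
functor $q^*$ is exact and faithful, hence comonadic, and proper base
change identifies the comonad $q^*q_*$ with $\Gamma\otimes(-)$. So
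$\Gamma\comod$ is the symmetric monoidal category of sheaves of $k$-vector
spaces on $T$.

A sheaf $M$ on $T$ whose underlying $A$-module is finitely generated and
projective is constant. To see this, let $t\in T$. On a closed
neighborhood $U$ of $t$, choose a map $\phi\colon k^n\to M|_U$ that is an
isomorphism on stalks at $t$. Then $q^*\phi$ is a map of locally constant
sheaves of finite rank, so the set where it fails to be an isomorphism is
closed. The image of that set in $U$ is closed and misses $t$. Thus $M$ is
locally constant, and hence constant.

\begin{theorem}\label{thm-interval}
For the flat Hopf algebroid just constructed, the following hold.
\begin{enumerate}
\item[(a)] No model structure on $\Ch(\Gamma)$ has the projective
cofibrations of~\cite{Hov04} as its cofibrations and the homotopy
isomorphisms as its weak equivalences.
\item[(b)] Every rigid linear model structure on $\Ch(\Gamma)$, whether of
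cobar type or not, has a weak equivalence that is not a homology
isomorphism.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $M$ be the extension by zero of the constant sheaf $k$ on $(0,1)$. It
has no nonzero global sections, so it receives no nonzero map from a
dualizable comodule. Hence $S^0M\to0$ has the right lifting property with
respect to the projective cofibrations. On the other hand,
$\pi_1(S^0M)=H^1(T;M)=k$. So this map is not a homotopy isomorphism, which
proves (a).

For (b), let $\cat{M}$ be a linear model structure all of whose weak
equivalences are homology isomorphisms. Since all $A$-modules are flat,
the forgetful functor is symmetric monoidal from $\sho\cat{M}$ to the
derived category of $A$. So a dualizable object of $\sho\cat{M}$ has the
homology of a strictly perfect complex. Over a von Neumann regular ring
such homology is finitely generated and projective. The homology sheaves
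of a dualizable object are therefore constant.

Constant sheaves on $T$ are closed under kernels, cokernels, extensions
and direct sums. So the complexes with constant homology sheaves form a
localizing subcategory of $\sho\cat{M}$. It contains every dualizable
object, but it does not contain $S^0M$. Hence $\cat{M}$ is not rigid.
\end{proof}

\end{document}
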